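# The six-dimensional real Lie algebras that admit a complex structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino and Paradiso classified the six-dimensional Lie algebras with a complex structure under three hypotheses: solvability, a nilradical of codimension one, and strong unimodularity. We remove all three. Together with Salamon's theorem for nilpotent algebras, our results decide, for every six-dimensional real Lie algebra, whether it admits a complex structure. No computer calculation is used.

## 1. Introduction and results

A *complex structure* on a real Lie algebra $\mathfrak g$ is an endomorphism $J$ with $J^2=-1$ and vanishing Nijenhuis tensor. Equivalently, it is a complex subalgebra $\mathfrak h\subset\mathfrak g_{\mathbb C}$ with $\mathfrak g_{\mathbb C}=\mathfrak h\oplus\bar{\mathfrak h}$.

### Previous results

The four-dimensional solvable algebras with a complex structure were classified by Snow and Ovando [Sn, Ov]. Even-dimensional reductive algebras always have one, by work of Samelson, Wang and Morimoto (see [Mo]). In dimension six the following was known.

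* Salamon [Sa] determined the nilpotent algebras with a complex structure: 18 of the 34.
* Fino and Paradiso treated the almost abelian algebras [FP1]; see [A+] for all dimensions. In [FP2, FP3] they treated the strongly unimodular solvable algebras whose nilradical $\mathfrak n$ has codimension one. *Strongly unimodular* means that every $\operatorname{ad}X$ is traceless on each quotient of the lower central series of $\mathfrak n$.
* There are classifications under extra conditions on the structure: abelian complex structures [ABD], unimodular algebras with a closed $(3,0)$-form [FOU, OU], and unimodular SKT algebras with four-dimensional nilradical [BF].
* Products $\mathfrak k\oplus\mathfrak k$ were treated in [CS], and certain semidirect products in [CCO]. Algebras with an abelian ideal of codimension two are studied in [GZ, CZ].

To our knowledge, the general six-dimensional problem was open, even for unimodular solvable algebras. Theorems A, B and C below settle every non-nilpotent case.

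### Conventions

We write $\langle\cdots\rangle$ for linear span. A subspace of a complexification is *real* if it is stable under conjugation. A vector $v$ is *non-real* if $v$ and $\bar v$ are linearly independent.

A real plane acted on by an operator or by a Lie algebra is *conformal* if its complexification contains a non-real (common) eigenvector. For a single operator, this means that the operator is scalar or has non-real eigenvalues; we then also call the operator conformal. A conformal plane inside a larger module is always understood to be invariant.

For a commutative associative algebra $\mathcal A$, let $\mathfrak{aff}(\mathcal A)=\mathcal A\ltimes\mathcal A$, with the first factor acting by multiplication. It has a complex structure interchanging the two factors up to sign (see [ABD]).

### Five-dimensional nilradical

There are nine nilpotent real Lie algebras of dimension five [dG]. The next theorem has one item for each.

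**Theorem A.** *Let $\mathfrak g=\mathbb RX\ltimes\mathfrak n$, where $\mathfrak n$ is nilpotent of dimension five with centre $\mathfrak z$, and $D=\operatorname{ad}X|_{\mathfrak n}$ is not nilpotent. Then $\mathfrak g$ admits a complex structure if and only if the condition listed for $\mathfrak n$ holds.*

1. $\mathfrak n=\mathbb R^5$. **Condition:** $D$ has an invariant hyperplane on which it commutes with a complex structure.

2. $\mathfrak n=\mathfrak{heis}_3\oplus\mathbb R^2$. Let $[\mathfrak n,\mathfrak n]=\mathbb Rc$, let $A$ be the map induced on $\mathfrak n/\mathfrak z$, and let $t=\operatorname{tr}A$. **Condition:** $\mathfrak z$ contains a conformal plane $P$ such that one of the following holds.
   * (a) $c\in P$, and $\mathfrak n/P$ contains a conformal plane.
   * (b) $c\notin P$, and either $A$ is conformal or there are $x\in\mathfrak n\setminus\mathfrak z$ and a real $\mu\ne t$ with $Dx-\mu x\in\mathbb Rc$.

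3. $\mathfrak n=\mathfrak{heis}_5$. Let $D$ act by $t$ on $\mathfrak z$ and by $S+\frac t2$ on $\mathfrak n/\mathfrak z$, so that $S\in\mathfrak{sp}(4,\mathbb R)$. **Condition:** $S$ has a non-real eigenvalue, or $S^3=\nu^2S$ for some real $\nu$. The case where $t=0$ and $S$ has minimal polynomial $\zeta^2(\zeta^2+q^2)$, with $q>0$, is excluded.

In items 4–6, $\mathfrak n=\mathbb Rx\ltimes I$ with $I=\mathbb R^4$ abelian. Put $N=\operatorname{ad}x|_I$, and define $a$ by $Dx\equiv ax \bmod I$.

4. $N$ has Jordan type $(4)$. **Condition:** $a\neq0$.

5. $N$ has Jordan type $(2,2)$. **Condition:** either $a\ne0$ and $\mathfrak z$ has a $D$-invariant complement in $I$, or $a=0$ and $\mathfrak z$ is conformal.

6. $N$ has Jordan type $(3,1)$, say $y_0\mapsto y_1\mapsto y_2\mapsto0$ and $s\mapsto0$. **Condition:** one of the following holds.
   * $a\neq0$, and $D|_I$ has a two-dimensional eigenspace.
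   * $a=0$, the map $D|_I$ has a single eigenvalue $b$, and $e=0$ or $re>0$. Here $(D-b)s=ey_2$ and $(D-b)y_0\equiv rs\bmod\langle y_1,y_2\rangle$.

7. $[x_1,x_2]=x_3$ and $[x_1,x_3]=[x_2,x_4]=x_5$. **Condition:** the map induced by $D$ on $\mathfrak n/\langle x_3,x_4,x_5\rangle$ is diagonalizable and does not annihilate the class of $x_2$.

8. $[x_1,x_2]=x_3$, $[x_1,x_3]=x_4$ and $[x_1,x_4]=[x_2,x_3]=x_5$. **No condition.**

9. $[x_1,x_2]=x_3$, $[x_1,x_3]=x_4$ and $[x_2,x_3]=x_5$. **Condition:** $\mathfrak n/[\mathfrak n,\mathfrak n]$ is conformal.

Item 1 is known and is included for completeness. The main theorem of [FP3] is the strongly unimodular case of Theorem A. For instance, items 5 and 9 select $\mathfrak s^0_{6.145}$, $\mathfrak s^0_{6.147}$, $\mathfrak s_{6.152}$ and $\mathfrak s^0_{6.154}$ from the eight algebras examined there.

### Smaller nilradical

The *weights* of a solvable algebra $\mathfrak g$ are the diagonal entries of its triangularized action on $\mathfrak n_{\mathbb C}$. They are complex-valued linear forms on $\mathfrak a=\mathfrak g/\mathfrak n$.

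Let $\mathfrak e$ be the algebra with basis $X_1,X_2,x_1,x_2,s_1,s_2$ and nonzero brackets
$$[X_1,x_1]=x_1,\qquad [X_2,x_2]=x_2,\qquad [X_1,X_2]=s_1 .$$

**Theorem B.** *Let $\mathfrak g$ be solvable of dimension six, with nilradical $\mathfrak n$ of dimension at most four.*

1. *If $\mathfrak n$ is neither $\mathbb R^4$ nor $\mathfrak{heis}_3\oplus\mathbb R$, then $\mathfrak g$ admits a complex structure.*

2. *If $\mathfrak n=\mathbb R^4$, then $\mathfrak g$ admits a complex structure if and only if one of the following holds.*
   * (a) $\mathfrak n$ contains a conformal plane $P$ such that $\mathfrak n/P$ is conformal.
   * (b) $\mathfrak g\not\cong\mathfrak e$, and $\mathfrak n$ contains a conformal plane $P$ such that $\mathfrak g/P$ is isomorphic to one of
   $$\mathfrak{aff}(\mathbb R)^2,\quad \mathfrak{aff}(\mathbb R)\oplus\mathbb R^2,\quad \mathfrak{aff}(\mathbb R[\epsilon]/\epsilon^2),\quad \mathfrak{heis}_3\oplus\mathbb R .$$
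   * (c) The weights are $\chi,\bar\chi,\lambda_1,\lambda_2$, where $\chi\neq\bar\chi$, the $\lambda_j$ are real and distinct, and $\chi+\bar\chi=\lambda_1+\lambda_2$.

3. *If $\mathfrak n=\mathfrak{heis}_3\oplus\mathbb R=\langle x,y,c,s\rangle$, with $[x,y]=c$, then $\mathfrak g$ admits a complex structure if and only if it is not isomorphic to one of the algebras $\langle X_1,X_2\rangle+\mathfrak n$ below.*

| | $\operatorname{ad}X_1$ on $\mathfrak n$ | $\operatorname{ad}X_2$ on $\mathfrak n$ | $[X_1,X_2]$ |
|---|---|---|---|
| E1 | $\operatorname{diag}(1,-1,0,0)$ or $R\oplus0$ | $\operatorname{diag}(1,1,2,0)$ | $s$ |
| E2 | $\operatorname{diag}(1,-1,0,0)$ or $R\oplus0$ | $\operatorname{diag}(0,0,0,1)$ | $c$ |
| E3 | $R\oplus0$ | $\mathrm{Id}\oplus M$ | $0$ |
| E4 | $\operatorname{diag}(0,1,1,0)$ | $x\mapsto x+s,\ y\mapsto0,\ c\mapsto c,\ s\mapsto s$ | $0$ |

Here $R$ is the rotation $x\mapsto y\mapsto-x$, and $M$ is any invertible non-scalar operator on $\langle c,s\rangle$ with $Mc=2c$.

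### Non-solvable algebras

**Theorem C.** *A non-solvable six-dimensional real Lie algebra has no complex structure if and only if it is a direct sum $\mathfrak s\oplus(\mathbb R\ltimes_A\mathbb R^2)$, where $\mathfrak s$ is $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\mathbb R)$, and $A$ is invertible, non-scalar and has real eigenvalues.*

Section 6 gives the consequences for compact solvmanifolds. We decide existence only; we do not classify the complex structures on a given algebra.

## 2. Two tools

If $\mathfrak h$ is a complex structure and $W\subset\mathfrak g$ is a subspace, then $\dim(\mathfrak h\cap W_{\mathbb C})\le\frac12\dim W$. In particular:

**(R)** *$\mathfrak h$ contains no real line, and no plane of $\mathfrak h$ lies in a real subspace of dimension three.*

For existence we move a subalgebra in an imaginary direction, as in the classical construction of tube domains.

**Lemma 1.** *Let $W$ be a real vector space of dimension $2k$, let $N\in\operatorname{End}W$, and let $\mathfrak m_0\subset W_{\mathbb C}$ have dimension $k$. Suppose that $N$ induces an injection*
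$$\mathfrak m_0\cap\bar{\mathfrak m}_0\longrightarrow W_{\mathbb C}/(\mathfrak m_0+\bar{\mathfrak m}_0).$$
*Then $\mathfrak m=e^{i\varepsilon N}\mathfrak m_0$ satisfies $W_{\mathbb C}=\mathfrak m\oplus\bar{\mathfrak m}$ for all small real $\varepsilon\ne0$.*

*Proof.* We must show that $e^{2i\varepsilon N}$ induces an injection $\mathfrak m_0\to W_{\mathbb C}/\bar{\mathfrak m}_0$. Write $\mathfrak m_0=(\mathfrak m_0\cap\bar{\mathfrak m}_0)\oplus C$, and divide this map by $2i\varepsilon$ on the first summand. As $\varepsilon\to0$, the resulting map tends to $(\rho,\gamma)\mapsto N\rho+\gamma \bmod\bar{\mathfrak m}_0$. The limit is injective by hypothesis. ∎

Call $(\mathfrak h_0;\xi)$ a *twisting pair* if $\mathfrak h_0\subset\mathfrak g_{\mathbb C}$ is a three-dimensional subalgebra, $\xi\in\mathfrak g$, and $\operatorname{ad}\xi$ induces an injection
$$\mathfrak h_0\cap\bar{\mathfrak h}_0\to\mathfrak g_{\mathbb C}/(\mathfrak h_0+\bar{\mathfrak h}_0).$$
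Since $e^{i\varepsilon\operatorname{ad}\xi}$ is an automorphism of $\mathfrak g_{\mathbb C}$, Lemma 1 shows that **a twisting pair yields a complex structure**. When writing twisting pairs we omit complexification signs.

## 3. Proof of Theorem A

If $\mathfrak h$ is a complex structure, then $\mathfrak m=\mathfrak h\cap\mathfrak n_{\mathbb C}$ is a two-dimensional nilpotent algebra, hence abelian. Moreover $\mathfrak h=\langle X+w\rangle\oplus\mathfrak m$ for some $w\in\mathfrak n_{\mathbb C}$. So $\mathfrak g$ admits a complex structure exactly when there are an abelian plane $\mathfrak m\subset\mathfrak n_{\mathbb C}$ and a vector $w\in\mathfrak n_{\mathbb C}$ such that
$$\mathfrak m\cap\bar{\mathfrak m}=0,\qquad D_w\mathfrak m\subset\mathfrak m,\qquad \operatorname{Im}w\notin\mathfrak m+\bar{\mathfrak m},\tag{$*$}$$
where $D_w=D+\operatorname{ad}w$. Item 1 follows at once.

By changing $X$, we may add any real inner derivation to $D$.

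### Item 2

Note that $Dc=tc$, and that $[\mathfrak n_{\mathbb C},u]=\mathbb Cc$ for every $u\notin\mathfrak z_{\mathbb C}$.

**Necessity.** The image of the abelian plane $\mathfrak m$ in $(\mathfrak n/\mathfrak z)_{\mathbb C}$ has dimension at most one, and it is nonzero by (R). Thus $\mathfrak m=\langle u,v\rangle$ with $\mathfrak m\cap\mathfrak z_{\mathbb C}=\langle v\rangle$. The vector $v$ is a non-real eigenvector of $D$, so $P=\langle\operatorname{Re}v,\operatorname{Im}v\rangle$ is conformal.

If $c\in P$, then $D_w$ and $D$ agree on $(\mathfrak n/P)_{\mathbb C}$. The class of $u$ there is a non-real eigenvector, which gives (a).

Suppose that $c\notin P$ and $A$ is not conformal. After scaling, $u$ is real modulo $\mathfrak z_{\mathbb C}$, with real $A$-eigenvalue $\mu$. Adding a multiple of $v$, we obtain $u=x+i\sigma c$ with $x$ and $\sigma$ real. By (R), $\sigma\ne0$, so $\mathfrak m+\bar{\mathfrak m}=\langle x\rangle+\mathfrak z_{\mathbb C}$.

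Write $D_wu=\mu u+\kappa v$. Modulo $c$, this reads $Dx-\mu x\equiv\kappa v$. The left side is real, so $\kappa=0$. Taking imaginary parts in $D_wu=\mu u$ now gives
$$[\operatorname{Im}w,x]=\sigma(\mu-t)c .$$
The left side is nonzero by $(*)$. Hence $\mu\neq t$, and (b) holds.

**Sufficiency of (b).** Fix a non-real $v\in P_{\mathbb C}$ with $Dv=\beta v$.

Given $x$ and $\mu$ as in (b), put $u=x+ic$ and choose $w$ with $[w,x]=\mu u-Du$. Then $[\operatorname{Im}w,x]=(\mu-t)c\ne0$, so $\mathfrak m=\langle u,v\rangle$ satisfies $(*)$.

Now let $A$ be conformal, with an eigenvalue $\mu$. It suffices to find $u$, non-real modulo $\mathfrak z_{\mathbb C}$, with $Du-\mu u\in\langle v,c\rangle$. Indeed, a suitable $w$ then cancels the $c$-component. Since $c\notin\langle u,v,\bar u,\bar v\rangle$, adding a multiple of $ic$ to $w$ gives $(*)$.

If $\mu\ne\bar\beta$, such a $u$ is obtained by lifting a non-real eigenvector of $A$ to an eigenvector in $\mathfrak n_{\mathbb C}/\langle v,c\rangle$. We can choose $\mu\neq\bar\beta$ unless $A$ and $D|_P$ are the same real scalar $\mu$. In that case $\mu\ne0$, because $D$ is not nilpotent, so $\mu\ne t=2\mu$. The operator $D-\mu$ induces a real map $\mathfrak n/\mathfrak z\to\mathfrak z/\mathbb Rc\cong P$. If this map is invertible, take for $u$ a preimage of $v$. Otherwise its kernel supplies a vector $x$ as in (b).

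**Sufficiency of (a).** Here $D|_P=t$. Let $K\subset\mathfrak n/P$ be a conformal plane, with an eigenvalue $\mu$. Call $w$ *admissible* if the class of $\operatorname{Im}w$ is not in $K$.

If $\mu\ne t$, take any admissible $w$. Lift a non-real eigenvector in $K_{\mathbb C}$ to a $D_w$-eigenvector $u$, and take any non-real $v\in P_{\mathbb C}$. Then $\langle u,v\rangle$ satisfies $(*)$.

If $\mu=t$, then $D-t$ induces a real map $C:K\to P$. It suffices to find a non-real $u\in K_{\mathbb C}$ and an admissible $w$ such that $Cu+[w,u]$ is zero or non-real. There are three cases.

* *$C(K)\not\subset\mathbb Rc$.* Then $Cu\notin\mathbb Cc$ for every non-real $u$, and a generic $w$ works.
* *$C(K)\subset\mathbb Rc$ and $\mathfrak z/P\not\subset K$.* Then $K\cong\mathfrak n/\mathfrak z$, so $C=-\operatorname{ad}w_0$ on $K$ for some real $w_0$. Take $w=w_0+is$ with $s\in\mathfrak z\setminus P$.
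* *$C(K)\subset\mathbb Rc$ and $K=\langle x,s\rangle$, where $s$ spans $\mathfrak z/P$.* If $Cs\ne0$, take $w=iy$, where $y$ is real and $[y,x]\neq0$. The equation $(C+\operatorname{ad}w)(x+\zeta s)=0$ has a solution $\zeta\notin\mathbb R$, as required. If $Cs=0$, then $D|_{\mathfrak z}=t$, and $A$ has eigenvalues $t$ and $0$. As $D$ is not nilpotent, $t\neq 0$. Then (b) holds for another choice of $P$, using a vector in $\ker D$.

### Item 3

Write $\mathfrak n=V\oplus\mathbb Rc$, with bracket $\omega(\cdot,\cdot)c$. After adding an inner derivation, $D$ preserves $V$ and acts there by $A=S+\frac t2$.

Since $c\notin\mathfrak m$, we have $\mathfrak m=\{l+\varphi(l)c:l\in L\}$, where $L\subset V_{\mathbb C}$ is Lagrangian and $\varphi\in L^*$. By (R), $L\neq\bar L$. Invariance under $D_w$ means that $SL\subset L$ and
$$\varphi((A-t)l)=\omega(w,l)\qquad(l\in L).$$
For any invariant $L$ and any $\varphi$, this equation has a solution $w$.

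If $L\cap\bar L=0$, then $\varphi=0$ and $w=ic$ satisfy $(*)$. If $L\cap\bar L=\langle x\rangle$, with $x$ real and $Ax=\mu x$, then $L+\bar L=x^\perp$. The remaining conditions in $(*)$ become $\operatorname{Im}\varphi(x)\ne0$ and $\omega(\operatorname{Im}w,x)\ne0$. The second quantity equals $(\mu-t)\operatorname{Im}\varphi(x)$.

Hence a complex structure exists exactly when some $S$-invariant Lagrangian $L$ satisfies one of:

* (α) $L\cap\bar L=0$;
* (β) $L\cap\bar L$ is a line on which the eigenvalue of $A$ is not $t$.

We now distinguish cases by the spectrum of $S$.

*No real eigenvalue.* The generalized eigenspaces for eigenvalues with positive imaginary part span a Lagrangian satisfying (α).

*Exactly two non-real eigenvalues.* Then $V=V_1\perp V_2$, with eigenvalues $\pm iq$ on $V_1$ and real eigenvalues $\pm\nu$ on $V_2$. The invariant Lagrangians are the sums of an eigenline in each summand. If $S|_{V_2}=0$, we get (α). Otherwise the second line is real, with $A$-eigenvalue $\frac t2\pm\nu$. Then (β) can be achieved unless $t=\nu=0$, which is the excluded case.

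*Real spectrum, necessity.* Under (α), $S$ commutes with a complex structure, so its Jordan blocks come in pairs. Since the spectrum is symmetric about zero, $S^2=\nu^2$ for some real $\nu$. Under (β), $S$ is conformal and traceless on $x^\perp/\langle x\rangle$, hence zero there. It acts by some $\nu$ on $x$ and by $-\nu$ on $V/x^\perp$. In both cases $S^3=\nu^2S$.

*Real spectrum, sufficiency.* Let $S^3=\nu^2S$ with $\nu\ne0$, so that $S$ is diagonalizable. If its eigenvalues are $\nu,\nu,-\nu,-\nu$, take a non-real line in the $\nu$-eigenspace and its annihilator in the $(-\nu)$-eigenspace. This gives (α). If they are $\nu,-\nu,0,0$, take a non-real line in the kernel and one of the other two eigenlines. At least one choice gives (β).

Finally let $S^3=0$, so that $t\ne0$. Odd Jordan blocks of a nilpotent element of $\mathfrak{sp}(V)$ come in pairs, so $S^2=0$. Choose a real Lagrangian $E$ with $\operatorname{im}S\subset E\subset\ker S$. The quadratic form $\omega(u,Su)$ on $(V/E)_{\mathbb C}$ has a nonzero isotropic vector; let $u\in V_{\mathbb C}$ be a lift. Let $v$ span $E_{\mathbb C}\cap u^\perp$. Then $L=\langle u,v\rangle$ is an invariant Lagrangian.

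If $u$ is non-real modulo $E_{\mathbb C}$, then $v$ is non-real and (α) holds. Otherwise we can take $v$ real and choose the lift with $\operatorname{Im}u\in E\setminus\mathbb Rv$. Then (β) holds, since $t/2\ne t$.

### Items 4–6

Here $\mathfrak z=\ker N$ has dimension at most two. So $I$ is the only abelian hyperplane of $\mathfrak n$, and $D$ preserves it. On $I$ we have $[D,N]=aN$.

If $\mathfrak m\not\subset I_{\mathbb C}$, then $\mathfrak m\cap I_{\mathbb C}$ is a non-real $D$-eigenline in $\mathfrak z_{\mathbb C}$. Therefore **$\mathfrak m\subset I_{\mathbb C}$ unless $\mathfrak z$ is a conformal plane**. For $\mathfrak m\subset I_{\mathbb C}$, condition $(*)$ says:
$$I_{\mathbb C}=\mathfrak m\oplus\bar{\mathfrak m},\quad\text{and $\mathfrak m$ is invariant under } T=D+\tau N\text{ for some }\tau\notin\mathbb R.\tag{$\dagger$}$$

If $a\ne0$, then $T=e^{-\tau N/a}De^{\tau N/a}$. So $\mathfrak m=e^{-\tau N/a}\mathfrak m_0$ for a $D$-invariant plane $\mathfrak m_0$, and $\mathfrak m_0\cap\mathfrak z_{\mathbb C}\subset\mathfrak m$. Conversely, when $a\neq0$, any $D$-invariant plane $\mathfrak m_0\subset I_{\mathbb C}$ satisfying the hypothesis of Lemma 1 gives a solution of $(\dagger)$.

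**Item 4.** If $a\ne0$, then $D|_I$ has distinct eigenvalues $b,b+a,b+2a,b+3a$, with eigenvectors $y,Ny,N^2y,N^3y$. Take $\mathfrak m_0=\langle y,N^2y\rangle$.

If $a=0$, then $D|_I$ is a real polynomial in $N$. So $T$ is a single Jordan block, and its only eigenline is $\mathfrak z_{\mathbb C}$. This real line would lie in $\mathfrak m$, contradicting (R).

**Item 5.** Let $B$ be the map induced by $D$ on $I/\mathfrak z$. Then $D|_{\mathfrak z}$ is conjugate to $B+a$.

*Let $a\neq0$.* An invariant complement of $\mathfrak z$ serves as $\mathfrak m_0$. If there is none, $B$ and $B+a$ share an eigenvalue. Then $D|_I$ has real eigenvalues $b,b+a,b+a,b+2a$ and is not diagonalizable, and $\mathfrak z$ is not conformal. The eigenspaces for $b+a$ and $b+2a$ are real lines in $\mathfrak z_{\mathbb C}$. Every invariant plane $\mathfrak m_0$ contains one of them, contradicting (R).

*Let $a=0$.* If $B$ has non-real eigenvalues, a generalized eigenspace of $D|_I$ satisfies $(\dagger)$. If $B=b$ is scalar, take $y\in I_{\mathbb C}$ non-real modulo $\mathfrak z_{\mathbb C}$. For large $|\tau|$, the vector $(T-b)y\in\mathfrak z_{\mathbb C}$ is non-real, and $\langle y,(T-b)y\rangle$ satisfies $(\dagger)$.

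Suppose instead that $B$ is not conformal and that $(\dagger)$ holds. All invariant subspaces of $\mathfrak z_{\mathbb C}$ are real, so $I_{\mathbb C}=\mathfrak m\oplus\mathfrak z_{\mathbb C}$. On both summands $T$ is conjugate to $B$. For the minimal polynomial $f$ of $B$ we therefore get
$$0=f(T)=f(D)+\tau f'(D)N .$$
The imaginary part gives $f'(D)N=0$. Hence $f'(B)=0$, contradicting minimality.

**Item 6.** The eigenvalues of $D$ on $I/\mathfrak z$ are $b$ and $b+a$. Those on $\mathfrak z$ are $b+2a$ and some $d$. All are real.

*Let $a\neq0$.* If $D|_I$ has a two-dimensional eigenspace, it is diagonalizable, and we can choose $y_0,y_1,y_2,s$ to be eigenvectors. According as $d=b$, $b+a$ or $b+2a$, Lemma 1 applies to
$$\mathfrak m_0=\langle y_0+is,\ y_1\rangle,\qquad\langle y_0,\ y_1+s\rangle,\qquad\langle y_0,\ y_2+is\rangle .$$

Suppose instead that all eigenspaces are lines. Then $\mathfrak z$ is not conformal, and every $D$-invariant subspace of $I_{\mathbb C}$ is real. By (R), $\mathfrak m_0\cap\mathfrak z_{\mathbb C}=0$, so $\mathfrak m_0$ is spanned by eigenvectors for $b$ and $b+a$. If $y$ is the first, chosen real, then $Ny$ is the second. Thus $\mathfrak m\subset\langle y,Ny,N^2y\rangle$, contradicting (R).

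*Let $a=0$ and $d\ne b$.* Then $\mathfrak z$ is not conformal. The generalized eigenspaces of $T$ are those of $D|_I$, namely a real line and a real three-space. An invariant plane contains the first or lies in the second, contradicting (R).

*Let $a=0$ and $d=b$.* Then $b\neq0$. After subtracting a multiple of $\operatorname{ad}x$ from $D$, we have
$$(D-b)y_0=qy_2+rs,\qquad (D-b)y_1=(D-b)y_2=0,\qquad (D-b)s=ey_2.$$
Since $D|_I$ is invertible, we can also choose $x$ with $Dx=0$. If $e=0$, then $(\langle X,x,y_2+is\rangle;y_0)$ is a twisting pair.

If $e\neq0$, then $\mathfrak z$ is not conformal, and $(T-b)^2=(\tau^2+re)N^2$. This operator must vanish on $\mathfrak m$, whereas $\mathfrak m\not\subset\ker N^2$ by (R). So $\tau^2=-re$, and $\tau\notin\mathbb R$ forces $re>0$. Conversely, if $re>0$ and $\tau=i\sqrt{re}$, then $\langle y_0+iy_2,\ \tau y_1+qy_2+rs\rangle$ satisfies $(\dagger)$.

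### Item 7

Let $W=\langle x_3,x_4,x_5\rangle$ be the second centre, and let $A$ be the map induced on $\mathfrak n/W$. A derivation preserves $W$ and the centralizer $\langle x_2\rangle+W$ of $[\mathfrak n,\mathfrak n]$. The derivation identities then give
$$Dx_1\equiv ax_1+px_2,\qquad Dx_2\equiv bx_2\pmod W,$$
$$Dx_3\in(a+b)x_3+\langle x_5\rangle,\qquad Dx_4=2ax_4-px_3+kx_5,\qquad Dx_5=(2a+b)x_5 .$$
If $A$ is diagonalizable, an automorphism of the form $x_1\mapsto x_1+\kappa x_2$, $x_4\mapsto x_4-\kappa x_3$ reduces us to $p=0$.

**Sufficiency.** Let $p=0$ and $b\neq0$. Add a multiple of $\operatorname{ad}x_2$ to remove the $x_3$-component of $Dx_1$. As $b\ne0$, there is an eigenvector $x_4'\in x_4+\mathbb Rx_5$. Add a multiple of $\operatorname{ad}x_3$ to get $Dx_1\in\langle x_1,x_4'\rangle$. Then $(\langle X,x_1,x_4'\rangle;x_2)$ is a twisting pair.

**Necessity.** If the condition fails, then either $a=b\ne0$ and $p\neq0$, or $b=0\ne a$. In the second case we take $p=0$. In both cases $b\ne2a$.

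As in item 2, $\mathfrak m=\langle u,v\rangle$, where $v$ spans $\mathfrak m\cap W_{\mathbb C}$ and the class of $u$ is an eigenvector of $A$.

Suppose $u\equiv x_2 \bmod W_{\mathbb C}$. Then $[u,v]=0$ gives $v\in\langle x_3,x_5\rangle$. Modulo $\langle x_3,x_5\rangle$, the vector $u$ is an eigenvector of $D$ in $\langle x_2,x_4\rangle$, where $D$ has the distinct real eigenvalues $b$ and $2a$. So $\mathfrak m$ lies in a real three-space, contradicting (R).

Up to scaling $u$, the only other possibility is $b=0$ and $u\equiv x_1$. Then $v\in\langle x_4,x_5\rangle$ and $\mathfrak m+\bar{\mathfrak m}=\langle x_1\rangle+W_{\mathbb C}$. By $(*)$, the $x_2$-coefficient $\tau$ of $w$ is not real. Now
$$D_wx_4=2ax_4+(k+\tau)x_5,\qquad D_wx_5=2ax_5 .$$
So the eigenvector $v$ is a multiple of $x_5$, contradicting (R).

### Item 8

Derivations preserve the lower central series and the centralizer of $\langle x_4,x_5\rangle$, so they are triangular. The brackets force the diagonal to be $(a,2a,3a,4a,5a)$, and $a\neq0$. The eigenvectors with leading terms $x_1,\dots,x_5$ satisfy the same bracket relations as the $x_j$. In this basis, $(\langle X,x_2,x_4\rangle;x_1)$ is a twisting pair.

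### Item 9

Let $A$ be the map induced on $\mathfrak n/[\mathfrak n,\mathfrak n]$, and let $t=\operatorname{tr}A$. The map $\operatorname{ad}x_3$ identifies this quotient with $\mathfrak z=\langle x_4,x_5\rangle$, and identifies $A+t$ with $D|_{\mathfrak z}$.

By (R), $\mathfrak m$ contains some $u\notin[\mathfrak n,\mathfrak n]_{\mathbb C}$. The centralizer of $u$ in $\mathfrak n_{\mathbb C}$ is $\langle u\rangle+\mathfrak z_{\mathbb C}$. So $\mathfrak m\cap\mathfrak z_{\mathbb C}$ is a non-real eigenline, and $A$ is conformal.

Conversely, let $u_0$ be a non-real eigenvector of $A$, with eigenvalue $\lambda$. Then $\lambda\ne0$ and $t=\lambda+\bar\lambda$. Put $v=[x_3,u_0]$. The eigenvalues of $D$ on $[\mathfrak n,\mathfrak n]_{\mathbb C}/\langle v\rangle$ are $t$ and $\bar\lambda+t$, and both differ from $\lambda$. So $u_0$ lifts to a vector $u$ with $Du\in\lambda u+\langle v\rangle$. Then $\mathfrak m=\langle u,v\rangle$ and $w=ix_3$ satisfy $(*)$.

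This proves Theorem A. ∎

## 4. Proof of Theorem B

We use the following standard facts about a solvable algebra $\mathfrak g$ [Bo].

* The nilradical contains $[\mathfrak g,\mathfrak g]$ and is the set of ad-nilpotent elements. Hence the weights span $\mathfrak a_{\mathbb C}^*$. They are sums of weights of $\mathfrak n/[\mathfrak n,\mathfrak n]$, so $\dim\mathfrak a\le\dim\mathfrak n/[\mathfrak n,\mathfrak n]$.
* Fix a Cartan subalgebra $\mathfrak c$, and let $\mathfrak n_\lambda\subset\mathfrak n_{\mathbb C}$ be its generalized weight spaces. Then $\mathfrak g=\mathfrak c+\mathfrak n$ and $(\mathfrak c\cap\mathfrak n)_{\mathbb C}=\mathfrak n_0$. If $0$ is not a weight, $\mathfrak c$ is therefore an abelian complement of $\mathfrak n$.
* If no nonzero weight vanishes on $H\in\mathfrak g_{\mathbb C}$, the generalized kernel of $\operatorname{ad}H$ is a Cartan subalgebra. All Cartan subalgebras of $\mathfrak g_{\mathbb C}$ are conjugate under $\exp\operatorname{ad}\mathfrak n_{\mathbb C}$.

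### Part 1

By the first fact, $\mathfrak n$ is either $\mathbb R^3$ or the filiform algebra $[x_1,x_2]=x_3$, $[x_1,x_3]=x_4$.

In the first case the three weights are independent. So $\mathfrak g$ is $\mathfrak{aff}(\mathbb R)^3$ or $\mathfrak{aff}(\mathbb R)\oplus\mathfrak{aff}(\mathbb C)$, and both have complex structures.

In the second case the weights are $\alpha,\beta,\alpha+\beta,2\alpha+\beta$, with $\alpha,\beta$ real and independent. Choosing the $x_j$ to be weight vectors, we get the twisting pair $(\mathfrak c+\langle x_3\rangle;x_1+x_2)$.

### Two types of complex structure

When $\dim\mathfrak n=4$, a complex structure $\mathfrak h$ is of one of two types.

* **Type I:** $\mathfrak h\cap\mathfrak n_{\mathbb C}=\langle v\rangle$ is a line, and $\mathfrak h+\mathfrak n_{\mathbb C}=\mathfrak g_{\mathbb C}$.
* **Type II:** $\mathfrak h=\langle U\rangle\oplus\mathfrak m$ with $\mathfrak n_{\mathbb C}=\mathfrak m\oplus\bar{\mathfrak m}$, and $U,\bar U$ project to a basis of $\mathfrak a_{\mathbb C}$.

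Forms on $\mathfrak a$ are always extended complex-linearly. In type II, no nonzero real form vanishes at $U$.

**Lemma 2.** *In type II, let $Q$ be a two-dimensional real $\mathfrak a$-module with real weights. If $U$ has a non-real eigenvector in $Q_{\mathbb C}$, then $\mathfrak a$ acts on $Q$ by scalars.*

*Proof.* If the two weights were distinct, they would differ at $U$, and the eigenlines of $U$ would be the two real weight lines. So $Y\in\mathfrak a$ acts by $\lambda(Y)+\nu(Y)N_0$, where $\lambda,\nu$ are real forms and $N_0$ is a real nonzero nilpotent operator. A non-real eigenvector forces $\nu(U)=0$, so $\nu=0$. ∎

### Part 2

**Necessity, type I.** The line $\langle v\rangle$ is normalized by $\mathfrak h+\mathfrak n_{\mathbb C}=\mathfrak g_{\mathbb C}$. So $P=\langle\operatorname{Re}v,\operatorname{Im}v\rangle=\mathfrak n\cap J\mathfrak n$ is a conformal ideal. With $Q=\mathfrak n/P$, we have $\mathfrak g/P=Q\oplus JQ$.

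We now use a standard argument for abelian complex structures (compare [ABD]). For $x,y\in Q$, integrability reads
$$[Jx,Jy]=J([Jx,y]+[x,Jy]).$$
The left side lies in $Q$ and the right side in $JQ$, so both vanish. Thus $x\cdot y=[Jx,y]$ is commutative. Its multiplication operators commute, so it is also associative, and $\mathfrak g/P=\mathfrak{aff}(Q,\cdot)$.

There are six two-dimensional real commutative associative algebras. For $\mathbb C$ and for the zero product, $Q$ is conformal and (a) holds. The other four are $\mathbb R\times\mathbb R$, the product of $\mathbb R$ with a line with zero multiplication, $\mathbb R[\epsilon]/\epsilon^2$, and $\epsilon\mathbb R[\epsilon]/\epsilon^3$. They give the four quotients in (b).

It remains to exclude $\mathfrak e$, whose only conformal plane in $\mathfrak n$ is $P=\langle s_1,s_2\rangle$. Choose $Z_j\in\mathfrak h$ with $Z_j\equiv X_j\bmod\mathfrak n_{\mathbb C}$. Then $[Z_1,Z_2]$ lies in $\langle v\rangle\subset P_{\mathbb C}$ and is congruent to $s_1$ modulo $\langle x_1,x_2\rangle$. So it equals $s_1$, contradicting (R).

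**Necessity, type II.** We show that (a) or (c) holds. If no weight is real, (a) is clear. Put $T=\operatorname{ad}U|_{\mathfrak n_{\mathbb C}}$. A real operator that is a polynomial in $T$ preserves both $\mathfrak m$ and $\bar{\mathfrak m}$. It therefore commutes with $J$ and has even rank.

Suppose that a real weight $\lambda$ differs at $U$ from every non-real weight. It also differs at $U$ from the other real weights. So the real projection onto $\mathfrak n_\lambda$ is a polynomial in $T$, and $\mathfrak n_\lambda$ is $J$-invariant. It is not all of $\mathfrak n_{\mathbb C}$, because the weights span $\mathfrak a^*_{\mathbb C}$. Hence it is a plane, and $\mathfrak a$ acts on it by scalars by Lemma 2. The remaining weights are either a non-real conjugate pair, or they are real and the same argument applies to them. So (a) holds.

Otherwise the weights are $\chi,\bar\chi,\lambda_1,\lambda_2$, and each $\lambda_j(U)$ equals $\chi(U)$ or $\bar\chi(U)$. If $\lambda_1\ne\lambda_2$, the real form $\chi+\bar\chi-\lambda_1-\lambda_2$ vanishes at $U$, and (c) holds.

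If $\lambda_1=\lambda_2=\lambda$, consider $(T-\chi(U))(T-\bar\chi(U))$, noting that $\chi(U)\ne\bar\chi(U)$. Unless $\mathfrak a$ acts by scalars on $\mathfrak n_\lambda$, this is a nonzero multiple of a real operator of rank one, which is impossible. So (a) holds.

**Sufficiency of (a).** If no weight is real, let $\mathfrak m$ be the sum of one generalized weight space from each conjugate pair. Otherwise $P$ and $\mathfrak n/P$ have no common weight, since the weights span $\mathfrak a^*_{\mathbb C}$, and $\mathfrak n$ is a direct sum of two conformal planes. In both cases $\mathfrak n_{\mathbb C}=\mathfrak m\oplus\bar{\mathfrak m}$ for an ideal $\mathfrak m$ of $\mathfrak g_{\mathbb C}$. Take $\mathfrak h=\langle U\rangle\oplus\mathfrak m$, with $U$ non-real modulo $\mathfrak n_{\mathbb C}$.

**Sufficiency of (b).** Let $v\in P_{\mathbb C}$ be a non-real common eigenvector, of weight $\chi$. The weights of $Q=\mathfrak n/P$ are real.

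If $\chi$ is nonzero and is not a weight of $Q$, the weight decomposition gives $\mathfrak g=(\mathfrak g/P)\ltimes P$. Adding $\langle v\rangle$ to a complex structure of $\mathfrak g/P$ gives one of $\mathfrak g$.

Otherwise the two weights of $Q$ are independent. If $\chi\ne0$, then $\mathfrak c$ is abelian. If $\chi=0$, then $P$ is central, and $\mathfrak c$ is abelian because $\mathfrak g\not\cong\mathfrak e$. Choose a complement $\mathfrak t\subset\mathfrak c$ of $\mathfrak n$, and $x_1,x_2\in\mathfrak n$ projecting to a weight basis of $Q$. Then $(\mathfrak t+\langle v\rangle;x_1+x_2)$ is a twisting pair.

**Sufficiency of (c).** If $\lambda_1,\lambda_2$ are independent, (b) holds with quotient $\mathfrak{aff}(\mathbb R)^2$. Otherwise $\lambda_1-\lambda_2$ and $\operatorname{Im}\chi$ form a basis of $\mathfrak a^*$. Choose $U\in\mathfrak g_{\mathbb C}$ on which they take the values $2$ and $-i$. Then $U$ is non-real modulo $\mathfrak n_{\mathbb C}$, and
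$$\chi(U)=\lambda_1(U),\qquad\bar\chi(U)=\lambda_2(U).$$
Let $v,\bar v,x_1,x_2$ be weight vectors for $\chi,\bar\chi,\lambda_1,\lambda_2$, with the $x_j$ real. Then $\mathfrak h=\langle U,\ v+x_1,\ \bar v+ix_2\rangle$ is a subalgebra. The space $\mathfrak h+\bar{\mathfrak h}$ contains $x_1\pm ix_2$, and hence is all of $\mathfrak g_{\mathbb C}$.

### Part 3

Put $\mathfrak z=\langle c,s\rangle$.

**The algebras E1–E4 have no complex structure.** Suppose that $\mathfrak h$ is one. In each of these algebras, $\mathfrak g$ acts on $\mathfrak z$ with real weights and not by scalars. In type II, the abelian plane $\mathfrak m$ would meet $\mathfrak z_{\mathbb C}$ in a non-real eigenline of $U$, contradicting Lemma 2. So $\mathfrak h$ has type I. Also $v\notin\mathfrak z_{\mathbb C}$, since $\mathfrak z$ is not conformal.

Since $\mathfrak h$ maps onto $\mathfrak a_{\mathbb C}$, it contains an element $H$ on which no nonzero weight vanishes. Conjugate the generalized kernel of $\operatorname{ad}H$ to $\mathfrak c_{\mathbb C}$. We get $\mathfrak h=\phi(\mathfrak h_0)$ with $\phi\in\exp\operatorname{ad}\mathfrak n_{\mathbb C}$. The Fitting decomposition of $\mathfrak h_0$ under $\phi^{-1}H$ shows that $\mathfrak h_0\cap\mathfrak c_{\mathbb C}$ maps onto $\mathfrak a_{\mathbb C}$.

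In E1 and E2, take $\mathfrak c=\langle X_1,X_2,[X_1,X_2]\rangle$. Then $\mathfrak h_0$ contains the real central vector $[X_1,X_2]$. So does $\mathfrak h$, contradicting (R).

In E3 and E4, take $\mathfrak c=\langle X_1,X_2\rangle$. Then $\mathfrak h_0=\mathfrak c_{\mathbb C}\oplus\langle v_0\rangle$, where $v_0\in\mathfrak n_{\mathbb C}\setminus\mathfrak z_{\mathbb C}$ is a common eigenvector of $\mathfrak c$.

In E3 we may take $v_0=x\pm iy$. Factor
$$\bar\phi^{-1}\phi=e^{\kappa\operatorname{ad}\bar v_0}\,e^{\operatorname{ad}\zeta}\,e^{\kappa'\operatorname{ad}v_0},\qquad\zeta\in\mathfrak z_{\mathbb C}.$$
The left factor preserves $\bar{\mathfrak h}_0$, and the right factor preserves $\mathfrak h_0$. The middle factor fixes $X_1\in\mathfrak h_0\cap\bar{\mathfrak h}_0$. Hence $\mathfrak h\cap\bar{\mathfrak h}\ne0$, a contradiction.

In E4 we must have $\langle v_0\rangle=\langle y\rangle$. The class of $X_1$ is central in the four-dimensional quotient $\mathfrak g/\langle y,c\rangle$. So the image of $\mathfrak h$ there is a plane containing this real vector. That plane and its conjugate cannot span the quotient, a contradiction.

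**All other algebras have one.** Let $\alpha,\beta$ be the weights of $\mathfrak n/\mathfrak z$. The weights of $\mathfrak z$ are $\alpha+\beta$, on $c$, and a real weight $\delta$. Choose $s\in\mathfrak n_\delta$. If $\alpha,\beta$ are real, choose $x\in\mathfrak n_\alpha$ and $y\in\mathfrak n_\beta$. Otherwise choose $x,y$ so that $x\pm iy$ are weight vectors. The forms $\alpha,\beta,\delta$ span the two-dimensional space $\mathfrak a_{\mathbb C}^*$.

*Case 1: $\alpha,\beta$ are independent and $\delta=0$.* Here $\mathfrak c=\langle X_1,X_2,s\rangle$, where the $X_j$ act as in E1 and $[X_1,X_2]\in\mathbb Rs$. If this bracket is nonzero, we have E1. If it is zero, a twisting pair is
$$(\langle X_1+is,X_2,x\rangle;\,y)\quad\text{or}\quad(\langle X_1+is,X_2,x+iy\rangle;\,c),$$
according as $\alpha$ is real or not.

*Case 2: $\alpha,\beta$ are independent and real, and $\delta\ne0$.* After possibly exchanging $\alpha$ and $\beta$, we may assume that $\beta,\delta$ are independent. If $x$ is a common eigenvector of $\mathfrak c$, then $(\mathfrak c+\langle x\rangle;y+s)$ is a twisting pair.

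Otherwise $\delta=\alpha$, and $[Y,x]=\alpha(Y)x+\nu(Y)s$ for $Y\in\mathfrak c$, with $\nu\ne0$. If $\nu$ and $\alpha$ are independent, use $(\mathfrak c+\langle y\rangle;x)$. If not, rescaling $s$ gives E4.

*Case 3: $\alpha$ and $\beta=\bar\alpha$ are independent, and $\delta\neq0$.* Choose $X_1,X_2\in\mathfrak c$ acting on $\langle x,y\rangle$ by $R$ and $\mathrm{Id}$. If $\mathfrak c$ acts on $\mathfrak z$ by scalars, then $\langle X_1+iX_2,x+iy,c+is\rangle$ is a complex structure. If it does not, and $[X_1,s]=0$, we have E3.

Suppose $[X_1,s]\ne0$, and put $\xi=s+\kappa c$ with $\kappa$ real. Then
$$[X_1,\xi]=[X_1,s],\qquad [X_2,\xi]=[X_2,s]+2\kappa c .$$
These vectors are independent for some $\kappa$. This is clear if $[X_1,s]\notin\mathbb Rc$. Otherwise $\delta(X_1)=0$, so $\delta(X_2)\ne0$, and any $\kappa$ works. Thus $(\mathfrak c+\langle x+iy\rangle;\xi)$ is a twisting pair.

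*Case 4: $\alpha,\beta$ are dependent.* They span the complexification of a real line of forms, and $\delta$ lies outside it. So $\delta$ is a simple nonzero weight. There are three subcases.

* *$\alpha$, $\beta$ and $\alpha+\beta$ are all nonzero.* If they are real, choose $x$ to be a common eigenvector of $\mathfrak c$ and use $(\mathfrak c+\langle x\rangle;y+s)$. Otherwise use $(\mathfrak c+\langle x+iy\rangle;c+s)$.
* *$\alpha+\beta=0$.* Then $\mathfrak c=\langle X_1,X_2,c\rangle$, with the $X_j$ acting as in E2. If $[X_1,X_2]\ne0$, we have E2. Otherwise use $(\langle X_1,X_2,x\rangle;y+s)$ when $\alpha$ is real, and $(\langle X_1+ic,X_2,x+iy\rangle;s)$ when it is not.
* *One of $\alpha,\beta$ is zero, say $\beta$.* Then $\mathfrak c=\langle X_1,X_2,y\rangle$ is a three-dimensional subalgebra. As $\alpha,\delta$ are independent and $[x,y]=c$, the pair $(\mathfrak c;x+s)$ is twisting.

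This proves Theorem B. ∎

## 5. Proof of Theorem C

The algebra $\mathfrak{sl}(2,\mathbb C)$ is complex. Every other non-solvable six-dimensional algebra is either a sum of two three-dimensional simple algebras, or $\mathfrak s\ltimes\mathfrak r$ with $\mathfrak s$ simple, $\mathfrak r$ solvable, and both of dimension three.

**Existence.** We use Samelson's construction. Suppose that $H\in\mathfrak g$ and that $\operatorname{ad}H$ is semisimple with imaginary eigenvalues. Let $\mathfrak g_0$ be its kernel, and let $\mathfrak g_+\subset\mathfrak g_{\mathbb C}$ be the sum of the eigenspaces with eigenvalue in $i\mathbb R_{>0}$. If $\mathfrak h_0$ is a complex structure on $\mathfrak g_0$, then $\mathfrak h_0\oplus\mathfrak g_+$ is one on $\mathfrak g$.

Take $H$ in a Levi subalgebra, nonzero and elliptic in each simple factor. If $\mathfrak g$ is semisimple, then $\dim\mathfrak g_0=2$. If $\mathfrak s$ acts nontrivially on $\mathfrak r$, then $\mathfrak r_{\mathbb C}$ is irreducible or is a sum of irreducible modules of dimensions two and one. Again $\dim\mathfrak g_0=2$. Every two-dimensional algebra has a complex structure, so these cases are done.

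There remains $\mathfrak g=\mathfrak s\oplus\mathfrak r$. Every three-dimensional solvable algebra has the form $\mathfrak r=\mathbb RX\ltimes_A\mathbb R^2$, so $\mathfrak g_0=\mathbb RX\ltimes_{A\oplus0}\mathbb R^3$. If $A$ is conformal or singular, then $A\oplus0$ has a non-real eigenvector $v$. For $e\in\mathbb R^3$ outside $\langle v,\bar v\rangle$, the subalgebra $\langle X+ie,v\rangle$ is a complex structure on $\mathfrak g_0$.

**Non-existence.** Let $A$ be invertible and not conformal, and suppose that $\mathfrak h$ is a complex structure on $\mathfrak s\oplus\mathfrak r$. Its projections $\mathfrak h_{\mathfrak s}$ and $\mathfrak h_{\mathfrak r}$ both have dimension at least two. If $\mathfrak h_{\mathfrak s}=\mathfrak s_{\mathbb C}$, then $\mathfrak h$ is simple and $\mathfrak h_{\mathfrak r}=0$, which is impossible. So $\mathfrak h\cap\mathfrak r_{\mathbb C}$ is a non-real line $\langle v\rangle$, normalized by $\mathfrak h_{\mathfrak r}$.

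The algebra $\mathfrak h_{\mathfrak r}$ is not contained in the real subspace $\mathbb C^2$, and it contains a nonzero $x\in\mathbb C^2$. If $v\in\mathbb C^2$, then $v$ is a non-real eigenvector of $A$, a contradiction. If $v\notin\mathbb C^2$, then $[v,x]$ is a nonzero vector of $\mathbb C^2$ lying in $\langle v\rangle$, again a contradiction. ∎

## 6. Compact solvmanifolds

Define algebras $\mathbb R^2\ltimes\mathbb R^4$ by letting $(\lambda,\mu)\in\mathbb R^2$ act as follows. The parameters $p,q$ are real.

| Algebra | Module | Action of $(\lambda,\mu)$ |
|---|---|---|
| $\mathfrak u_1$ | $\mathbb C^2$ | $\operatorname{diag}(i\lambda,\ i\mu)$ |
| $\mathfrak u_2$ | $\mathbb R^2\oplus\mathbb C$ | $\operatorname{diag}(\lambda,\ -\lambda,\ i\mu)$ |
| $\mathfrak u_3^{p,q}$ | $\mathbb C^2$ | $\operatorname{diag}(\lambda+i\mu,\ -\lambda+i(p\lambda+q\mu))$ |
| $\mathfrak u_4^{p,q}$ | $\mathbb R^2\oplus\mathbb C$ | $\operatorname{diag}(\lambda,\ \mu,\ -\frac{\lambda+\mu}2+i(p\lambda+q\mu))$ |
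| $\mathfrak u_5$ | $\mathbb R^2\oplus\mathbb C$ | $\operatorname{diag}(\lambda,\ 0,\ -\frac\lambda2+i\mu)$ |
| $\mathfrak u_6^{p}$ | $\mathbb R^2\oplus\mathbb C$ | $\left(\begin{smallmatrix}\lambda&p\lambda+\mu\\0&\lambda\end{smallmatrix}\right)\oplus(-\lambda+i\mu)$ |

Let $\mathfrak u_7=\mathbb R^2\ltimes(\mathfrak{heis}_3\oplus\mathbb R)$, with action $\operatorname{diag}(\lambda,\mu,\lambda+\mu,-2\lambda-2\mu)$.

**Corollary D.**

1. *The unimodular solvable six-dimensional Lie algebras with $\dim\mathfrak n\le4$ that admit a complex structure are exactly those of the families $\mathfrak u_1,\dots,\mathfrak u_7$.*
2. *If a simply connected six-dimensional solvable Lie group has a lattice and a left-invariant complex structure, then its Lie algebra is in the list of [Sa], in the list of [FP3], or in one of the families $\mathfrak u_1,\dots,\mathfrak u_5$. Each of these five families contains such an algebra.*

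*Proof.* (1) The algebras of Theorem B(1) are not unimodular. In B(3), unimodularity gives $\delta=-2(\alpha+\beta)$, so $\alpha,\beta$ are independent. If they are real we get $\mathfrak u_7$, and otherwise an algebra of type E3.

In B(2) we impose that the weights sum to zero and span $\mathfrak a^*_{\mathbb C}$.

* In case (a), the weights of $P$ and $\mathfrak n/P$ have opposite real parts. By the spanning condition they are nonzero, and are neither equal nor conjugate. We get $\mathfrak u_1$ if the real parts vanish, and $\mathfrak u_3$ otherwise.
* In case (b), the first three quotients give $\mathfrak u_4$, $\mathfrak u_5$ and $\mathfrak u_6$. The fourth violates the spanning condition.
* In case (c), $\chi+\bar\chi=\lambda_1+\lambda_2=0$, which gives $\mathfrak u_2$.

(2) The existence of a lattice forces strong unimodularity (Garland; see [FP3]). This excludes $\mathfrak u_7$.

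Suppose the group of $\mathfrak u_6^p$ has a lattice. By Mostow's theorem [Ra, Ch. III], it meets $\mathbb R^4$ in a lattice and projects onto a lattice $\Lambda\subset\mathbb R^2$. Choose $(\lambda,\mu)\in\Lambda$ with $\lambda\ne0$ and $p\lambda+\mu\ne0$. This element acts by a matrix in $SL(4,\mathbb Z)$ whose minimal polynomial has $e^\lambda$ as its only repeated root. So $e^\lambda$ is rational. It is also a positive algebraic unit, so $\lambda=0$, a contradiction.

For existence, it suffices to find a lattice $\Lambda\subset\mathbb R^2$ whose action preserves a lattice of $\mathbb R^4$.

* For $\mathfrak u_1$, take $(2\pi\mathbb Z)^2$.
* For $\mathfrak u_2$ and $\mathfrak u_3^{0,0}$, take $\lambda_0\mathbb Z\times2\pi\mathbb Z$, where $2\cosh\lambda_0=3$.
* For $\mathfrak u_5$, take the lattice generated by $(0,2\pi)$ and $(\lambda_0,\mu_0)$, where $e^{\lambda_0}$ and $e^{-\lambda_0/2\pm i\mu_0}$ are the roots of $\zeta^3-\zeta-1$.
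* For $\mathfrak u_4$, follow Oeljeklaus and Toma [OT]. Take a quartic field with real embeddings $\sigma_1,\sigma_2$ and a non-real embedding $\sigma_3$. Let $\Lambda$ be the image of its totally positive units under $(\log\sigma_1,\log\sigma_2)$. Choose $p,q$ so that $p\lambda+q\mu$ is an argument of $\sigma_3$ on a basis of $\Lambda$. Then $\Lambda$ preserves the ring of integers, embedded in $\mathbb R^2\oplus\mathbb C$. ∎

## References

[ABD] A. Andrada, M. L. Barberis, I. Dotti, *Classification of abelian complex structures on 6-dimensional Lie algebras*, arXiv:0908.3213.

[A+] R. M. Arroyo, M. L. Barberis, V. S. Díaz, Y. Godoy, I. Hernández, *Classification of almost abelian Lie groups admitting left-invariant complex or symplectic structures*, arXiv:2406.06819.

[Bo] N. Bourbaki, *Lie Groups and Lie Algebras*, Chapter I, §5, and Chapter VII, §§1–3.

[BF] B. Brienza, A. Fino, *SKT solvable Lie algebras with codimension two nilradical*, arXiv:2407.02189.

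[CCO] R. Campoamor Stursberg, I. E. Cardoso, G. P. Ovando, *Extending invariant complex structures*, arXiv:1406.4091.

[CZ] K. Cao, F. Zheng, *A class of compact complex manifolds covered by Lie groups*, arXiv:2612.16757.

[CS] A. Czarnecki, M. Sroka, *6-dimensional product Lie algebras admitting integrable complex structures*, arXiv:1610.01098.

[dG] W. A. de Graaf, *Classification of 6-dimensional nilpotent Lie algebras over fields of characteristic not 2*, J. Algebra 309 (2007).

[FOU] A. Fino, A. Otal, L. Ugarte, *Six dimensional solvmanifolds with holomorphically trivial canonical bundle*, arXiv:1401.0512.

[FP1] A. Fino, F. Paradiso, *Generalized Kähler almost abelian Lie groups*, Ann. Mat. Pura Appl. 200 (2021).

[FP2] A. Fino, F. Paradiso, *Hermitian structures on a class of almost nilpotent solvmanifolds*, arXiv:2112.11960.

[FP3] A. Fino, F. Paradiso, *Hermitian structures on six-dimensional almost nilpotent solvmanifolds*, arXiv:2306.03485.

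[GZ] Y. Guo, F. Zheng, *Hermitian geometry of Lie algebras with abelian ideals of codimension 2*, arXiv:2212.04887.

[Mo] A. Morimoto, *Structures complexes invariantes sur les groupes de Lie semi-simples*, C. R. Acad. Sci. Paris 242 (1956).

[OT] K. Oeljeklaus, M. Toma, *Non-Kähler compact complex manifolds associated to number fields*, Ann. Inst. Fourier 55 (2005).

[OU] A. Otal, L. Ugarte, *Six dimensional homogeneous spaces with holomorphically trivial canonical bundle*, arXiv:2305.02654.

[Ov] G. Ovando, *Invariant complex structures on solvable real Lie groups*, Manuscripta Math. 103 (2000).

[Ra] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[Sa] S. Salamon, *Complex structures on nilpotent Lie algebras*, J. Pure Appl. Algebra 157 (2001).

[Sn] J. E. Snow, *Invariant complex structures on four-dimensional solvable real Lie groups*, Manuscripta Math. 66 (1990).
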